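\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{C}\ell_0}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf D-brane probes of noncommutative resolutions:}

{\large\bf crepancy and missing points}
\end{center}

This paper determines what D0-brane probes see in a noncommutative resolution. Addington, Segal and Sharpe found small resolutions in hybrid models attached to intersections of quadrics, and suggested that this always happens. We prove the local part of that expectation for every noncommutative crepant resolution, twisted or not, in every dimension. A complex with finite support whose Ext algebra is exterior is formal, unobstructed, and a limit of ordinary points. The moduli space of such complexes is smooth and crepant over the singular space, and small if the singularities are terminal. However, it need not cover that space. For any smooth intersection of quadrics, D0-branes exist over a point of the base exactly when the mass matrix has corank at most two (for an even number of variables) or at most one (for an odd number).

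\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\tableofcontents

\section{Introduction}

The gauged linear sigma model for an intersection of quadrics has a hybrid phase, in which a Landau-Ginzburg model with quadratic superpotential is fibered over a projective space. For an even number of variables this phase describes a branched double cover, or a noncommutative (nc) resolution of the cover when it is singular \cite{cdhps}. Its B-branes are complexes of modules over Kuznetsov's sheaf of even Clifford algebras \cite{kuz}.

Addington, Segal and Sharpe \cite{ass} probed these theories with point-like branes. In local models where the mass matrix has corank two, they exhibited branes parametrized by the two small resolutions of a node. Following ideas of To\"en and Vaqui\'e, they suggested that probes of any nc resolution see a small resolution, not necessarily K\"ahler \cite[section 5.4]{ass}. The closest results that we know are these.
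\begin{itemize}
\item In corank at most two, the Clifford category is locally the derived category of a space. This goes back to Addington \cite{add} and Xie \cite{xie}. The most general version, with a criterion for gluing globally, is due to Cheng and Olander \cite{co}.
\item For a threefold flop of one curve, Shimpi \cite{sh} classified the complexes on the curve that have no negative self-extensions and only scalar endomorphisms.
\item Moduli of stable modules give a crepant resolution when a certain fiber product has dimension at most $d+1$, where $d$ is the dimension of the singular space \cite{bkr,vdb}.
\item To\"en and Vaqui\'e \cite{tv2} construct a smooth algebraic space from a system of point objects. They assume that the objects are formal, orthogonal, bounded, and compatible with a t-structure.
\end{itemize}
These results do not say whether a point-like complex in a general nc resolution has to deform, or what happens in corank three and above. We answer both questions, with no assumption of stability or genericity.

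By a \emph{D0-brane} on a $d$-dimensional nc space we mean a bounded complex $E$ with finite support such that
\[
\Ext^*(E,E)\;\cong\;\textstyle\bigwedge^*\C^d
\]
as graded algebras. The remaining terms are defined in section \ref{sect:setup}.

\begin{theorem}\label{thm:general}
Let $\cA$ be an nc resolution of a $d$-dimensional variety $Z$, Azumaya of degree $\delta$ over $Z^\circ\subset Z$.
\begin{enumerate}
\item[(a)] For every D0-brane $E$, the dg algebra $\RHom(E,E)$ is formal, and $\chi(E)=\pm\delta$.
\item[(b)] The D0-branes form a smooth algebraic space $P$ of dimension $d$, open in the moduli space of simple complexes. Each point has an \'etale chart that is injective on an analytic neighborhood.
\item[(c)] Support defines a morphism $\pi:P\to Z$. On each connected component, $\pi$ is an isomorphism over $Z^\circ$ and is crepant: a local generator of $\omega_Z$ pulls back to a nowhere vanishing form. If $Z$ is terminal, then $\pi$ contracts no divisor.
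\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quadric}
Let $q$ be a family of nonzero quadratic forms in $N\ge3$ variables over a smooth variety $S$, whose quadric fibration has smooth total space. Let $p\in S$ be a point at which $q$ has corank $c$.
\begin{enumerate}
\item[(a)] For $N$ even, the even Clifford algebra has a D0-brane over $p$ if and only if $c\le2$. When $c=2$, the completion of $P$ at any such brane is isomorphic over $Z$ to the completion at a point of one of the two standard local resolutions $Y_\pm$.
\item[(b)] For $N$ odd, it has a D0-brane over $p$ if and only if $c\le1$.
\end{enumerate}
\end{theorem}

Thus the expectation of \cite{ass} holds near every D0-brane, with `crepant' in place of `small' when $Z$ is not terminal. It fails globally, already for some smooth $\PP^7[2,2,2,2]$ and for the general $\PP^{13}[2^7]$. Part (b) also settles the existence of probes for $\PP^6[2,2,2,2]$, where \cite{ass} obtained partial results.

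Section \ref{sect:setup} fixes definitions. Section \ref{sect:def} contains the main argument, a study of the noncommutative deformations of a single D0-brane. Section \ref{sect:general} deduces Theorem \ref{thm:general} and applies it to orbifolds. Section \ref{sect:quadric} proves Theorem \ref{thm:quadric} and works through examples. Appendix \ref{app:tech} collects facts about traces and moduli, and appendix \ref{app:order} proves an estimate used in section \ref{sect:def}.

\section{Nc resolutions and quadric models}\label{sect:setup}

\subsection{Nc resolutions}

We work over $\C$. Let $Z$ be a normal Gorenstein variety of dimension $d$. An \emph{nc resolution} of $Z$ is a coherent sheaf of $\cO_Z$-algebras $\cA$ such that
\begin{itemize}
\item $\cA$ is maximal Cohen-Macaulay, and its stalks have finite global dimension;
\item $\cA$ is Azumaya, of rank $\delta^2$, on a smooth open set $Z^\circ$ whose complement has codimension at least two.
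\end{itemize}
This includes Van den Bergh's noncommutative crepant resolutions \cite{vdb} and their Brauer twists. For a complex with finite support we write $\chi(E)=\sum(-1)^i\dim H^i(E)$. A complex is \emph{simple} if $\Ext^{<0}(E,E)=0$ and $\End(E)=\C$. A D0-brane is simple, so its support is one point.

Our questions are local, so we may take $Z=\Spec R$ with $\omega_R\cong R$, and put $\Lambda=\Gamma(\cA)$. The reduced trace identifies $\Lambda$ with $\Hom_R(\Lambda,R)$, since both are reflexive and it does so over $Z^\circ$. Such an algebra is Calabi-Yau (see \cite[section 2]{svdb} and \cite[section 7.2]{gi}): it is perfect as a bimodule, and
\[
\RHom_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Lambda[-d].
\]
The isomorphism is given by a Hochschild class $\sigma\in HH_d(\Lambda)$. For complexes $X,Y$ with finite support, $\sigma$ induces the Serre duality pairing
\begin{equation}\label{eq:serre}
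\Ext^i(X,Y)\times\Ext^{d-i}(Y,X)\to\C,\qquad
(\alpha,\beta)\mapsto\langle\sigma,\beta\alpha\rangle ,
\end{equation}
which is perfect and graded symmetric. The bracket $\langle\ ,\ \rangle$ and its properties (T1)--(T4) are recalled in appendix \ref{app:tech}.

The following argument is standard; compare \cite{bo}.

\begin{lemma}\label{lem:one}
If only one simple module $T$ is supported at $z$, then every simple complex supported at $z$ is a shift of $T$.
\end{lemma}

\begin{proof}
Let $H^a$ and $H^b$ be the lowest and highest nonzero cohomology modules of $E$. There are maps $H^b\twoheadrightarrow T\hookrightarrow H^a$, and they give a nonzero morphism $E\to E[a-b]$. Hence $a=b$. The morphism is then an endomorphism with image $T$, and it must be invertible.
\end{proof}

In particular, the D0-branes over $Z^\circ$ are exactly the shifts of the simple modules. We call these \emph{ordinary points}.

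\subsection{Quadric models}

Let $q$ and $S$ be as in Theorem \ref{thm:quadric}, with $d=\dim S$, and let $\Cl$ be the sheaf of even Clifford algebras. Locally we regard $q$ as a symmetric $N\times N$ matrix of functions. The model for $k$ independent quadrics $Q_a$ in $\PP^{N-1}$ has $S=\PP^{k-1}$ and $q=\sum p_aQ_a$. Its quadric fibration has smooth total space exactly when the $Q_a$ meet transversally. As in \cite{cdhps,ass}, we take $D^b(S,\Cl)$ as the category of B-branes.

Let $K_p$ be the kernel of $q_p$, of dimension $c$. The total space is smooth along the fiber over $p$ exactly when
\begin{equation}\label{eq:smooth}
\text{the image of }dq:T_pS\to\mathrm{Sym}^2K_p^*\text{ has no base point in }\PP(K_p).
\end{equation}
This map then has rank at least $c$. Its kernel contains the tangent space to the corank $c$ locus, so that locus has codimension at least $c$. Also, the discriminant is smooth at points of corank one.

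Suppose $N=2n$. The double cover $Z=\{w^2=\det q\}$ is then normal and Gorenstein, and $\Cl$ is a sheaf of algebras on it. This sheaf is locally free over $S$, hence maximal Cohen-Macaulay. It is Azumaya of degree $2^{n-1}$ where the corank is at most one \cite[section 3.5]{kuz}. Its stalks have finite global dimension, because its derived category embeds $S$-linearly in that of the smooth total space \cite[Theorem 4.2]{kuz}. So $\Cl$ is an nc resolution of $Z$ (componentwise, if $Z$ is disconnected).

For $N$ odd, $\Cl$ need not be Calabi-Yau. We use the same definition of a D0-brane.

\section{Deformations of point-like objects}\label{sect:def}

Fix a D0-brane $E$ over an nc resolution $\Lambda$. The exterior algebra structure removes only the quadratic obstructions to deforming $E$. We will remove the others using the fact that $\Lambda$ is finite over its center.

\subsection{The deformation algebra}

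We use the description of noncommutative deformations by Koszul duality, as in \cite{seg,elo}.

\begin{lemma}\label{lem:B}
There are a complete local algebra $(B,\m)$ with $\gr B\cong\C[x_1,\dots,x_d]$ and a bounded complex $\cE$ of $\Lambda$-$B$-bimodules, perfect over $B$, with the following properties.
\begin{enumerate}
\item[(i)] The functor $\Phi=\cE\otimes^L_B-$ sends $\C$ to $E$. It is fully faithful on bounded complexes with finite length cohomology.
\item[(ii)] There is a homomorphism $r\mapsto\bar r$ from $R$ to the center $C$ of $B$ such that $rm=m\bar r$ for all $m\in H^i(\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finite projective resolution of $E$. Give $H=\Ext^*(E,E)$ a minimal $A_\infty$ structure, with a quasi-isomorphism $H\to\End_\Lambda(F)$. Let $\tilde B$ be the linear dual of the bar construction on $H^{>0}$. It is a complete dg algebra in degrees $\le0$. Put $B=H^0(\tilde B)$.

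Filter $\tilde B$ by word length. The leading part of the differential is dual to the product on $H$. Its cohomology is the Koszul dual of an exterior algebra, which is a polynomial ring lying in degree zero. So the spectral sequence degenerates, and $\gr B$ is that polynomial ring. It follows that $B$ is a noetherian domain, and that every finitely generated $B$-module has a finite free resolution.

The $A_\infty$ map $H^{>0}\to\End_\Lambda(F)$ is a Maurer-Cartan element of $\End_\Lambda(F)\hat\otimes\tilde B$. Let $\tau\in\End^1_\Lambda(F)\hat\otimes\m$ be its image, and put $\cE=(F\hat\otimes B,\,d_F+\tau)$. By the perturbation lemma, $\cE$ is homotopy equivalent over $B$ to $H^*(F)\otimes B$ with some differential. Thus it is perfect over $B$, and $\Phi(\C)=E$.

The algebra map $\Phi:\Ext^*_B(\C,\C)\to H$ is bijective in degree one by construction, so it is surjective. Lifting the Koszul resolution from $\gr B$ shows that its source has dimension at most $2^d$. Hence it is bijective, and (i) follows by d\'evissage.

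Each $r\in R$ acts naturally on $\Phi(L)$ for finite length modules $L$. By (i), it defines a natural endomorphism of the identity functor on these modules, that is, a central element $\bar r\in B$. Since $H^i(\cE)=\varprojlim H^i(\Phi(B/\m^n))$, we obtain (ii).
\end{proof}

\subsection{Leaving the singular locus}

We transport the Calabi-Yau class to $B$. Using Hochschild classes to produce forms on moduli spaces is a known idea \cite{km,bd}. Our additional observation is that the transported class depends only on the class of $\cE$ in a Grothendieck group.

Put $\sigma_B=\cE_*\sigma\in HH_d(B)$. By (\ref{eq:serre}), (T4) and Lemma \ref{lem:B}, the pairing $(\varphi,\alpha)\mapsto\langle\sigma_B,\alpha\varphi\rangle$ between $\Hom_B(L,L')$ and $\Ext^d_B(L',L)$ is perfect for finite length $L,L'$. Given $\gamma\in HH_d(B)$, there is therefore a unique $j_L\in\End_B(L)$ with
\[
\langle\gamma,\alpha\rangle=\langle\sigma_B,\alpha j_L\rangle
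\qquad\text{for all }\alpha\in\Ext^d_B(L,L).
\]
For $\varphi:L\to L'$ and $\alpha\in\Ext^d_B(L',L)$, property (T3) gives
\[
\langle\sigma_B,\alpha\varphi j_L\rangle
=\langle\gamma,\alpha\varphi\rangle
=\langle\gamma,\varphi\alpha\rangle
=\langle\sigma_B,\alpha j_{L'}\varphi\rangle .
\]
So $j_L$ is natural in $L$, and is multiplication by a central element $J(\gamma)$. By (T2) we obtain a $C$-linear map
\[
J:HH_d(B)\to C,\qquad J(\sigma_B)=1.
\]
For $f_1,\dots,f_d\in C$, antisymmetrization gives a class $df_1\wedge\dots\wedge df_d\in HH_d(B)$. Define
\[
\{f_1,\dots,f_d\}=J(df_1\wedge\dots\wedge df_d).
\]
This bracket is alternating, and is a derivation in each argument.

We need two standard facts. Hochschild homology commutes with central localization. And if $A$ is a central simple algebra over a finitely generated extension $k$ of $\C$, the inclusion induces an isomorphism $\Omega^*_{k/\C}=HH_*(k)\cong HH_*(A)$ \cite{cw}.

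Apply these at the generic point of $Z$. We find $g,h,s_1,\dots,s_d\in R$, with $g\ne0$, such that
\begin{equation}\label{eq:omega}
g\sigma=h\,ds_1\wedge\dots\wedge ds_d\quad\text{in }HH_d(\Lambda).
\end{equation}
The rational form $\omega=(h/g)\,ds_1\wedge\dots\wedge ds_d$ on $Z$ does not depend on $E$.

\begin{lemma}\label{lem:dominant}
The map $R\to B$ is injective, and
\begin{equation}\label{eq:key}
\bar g=\chi(E)\,\bar h\,\{\bar s_1,\dots,\bar s_d\}.
\end{equation}
\end{lemma}

\begin{proof}
Call a $\Lambda$-$B$-bimodule $M$ \emph{balanced} if it is finitely generated over $B$ and $rm=m\bar r$ for all $r\in R$, $m\in M$. Such an $M$ is perfect over $B$, so it defines
\[
\theta_M=J\circ M_*:HH_d(\Lambda)\to C.
\]
By (T2) and (T4), $\theta_M$ is $R$-linear and additive in $M$. The modules $H^i(\cE)$ are balanced, and
\begin{equation}\label{eq:sum}
\sum_i(-1)^i\,\theta_{H^i(\cE)}(\sigma)=J(\sigma_B)=1.
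\end{equation}

The kernel $\p$ of $R\to B$ is prime. Suppose it is nonzero, and let $\Gamma$ be the quotient of $\Lambda/\p\Lambda$ by its nilradical. Each $H^i(\cE)$ is killed by $\p$. So it has a finite filtration whose quotients $M$ are balanced and are $\Gamma$-modules. For these, $\theta_M$ factors $R$-linearly through $HH_d(\Gamma)$.

Now $\Gamma_\p$ is a product of central simple algebras over fields of transcendence degree less than $d$. Hence $HH_d(\Gamma)_\p=0$, and $\theta_M(\sigma)$ is killed by some $\bar r\ne0$. As $B$ is a domain, $\theta_M(\sigma)=0$. This contradicts (\ref{eq:sum}), so $\p=0$.

If $M$ is balanced, a finite free resolution of $M$ over $B$ is also a resolution by $R$-$B$-bimodules. So on classes coming from $HH_d(R)$, the map $M_*$ is $\mathrm{rk}_B(M)$ times the map induced by $R\to B$. We also have $\sum(-1)^i\mathrm{rk}_BH^i(\cE)=\chi(E)$. Multiplying (\ref{eq:sum}) by $\bar g$ and using (\ref{eq:omega}) gives (\ref{eq:key}).
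\end{proof}

\subsection{Commutativity}

Write $\ord$ for the $\m$-adic order, which is additive on products. In appendix \ref{app:order} we prove that, for $f_i\in C$,
\begin{equation}\label{eq:order}
\ord\{f_1,\dots,f_d\}\;\ge\;\sum_i\ord f_i-d .
\end{equation}
The next argument adapts Ziglin's lemma on initial forms \cite{zig}. Its conclusion parallels Etingof's theorem on quantizations that satisfy a polynomial identity \cite{et}.

\begin{lemma}\label{lem:comm}
The algebra $B$ is commutative, so $B=\C[[x_1,\dots,x_d]]$. The form $\omega$ pulls back to a unit multiple of $dx_1\wedge\dots\wedge dx_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dominant}, after subtracting constants from the $\bar s_i$, there are $f_1,\dots,f_d\in C\cap\m$ with nonzero bracket. By (\ref{eq:order}) we may choose them to minimize
\[
\nu=\ord\{f_1,\dots,f_d\}-\sum\ord f_i .
\]
We claim that their initial forms in $\gr B$ are algebraically independent.

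If not, give the $i$-th variable weight $\ord f_i$, and take a nonzero weighted homogeneous relation $\rho$ of least weight $e$. Choose $k$ with $\partial_k\rho\ne0$. By minimality, $\partial_k\rho(f)$ has order exactly $e-\ord f_k$, whereas $\rho(f)\in\m^{e+1}$. Replacing $f_k$ by $\rho(f)$ multiplies the bracket by $\partial_k\rho(f)\neq0$ and lowers $\nu$. This contradiction proves the claim.

If $b\in B$ were not central, the leading part of $[b,-]$ would be a nonzero derivation of $\gr B$ killing these $d$ independent polynomials. In characteristic zero there is no such derivation. So $B$ is commutative.

We now have
\[
\{f_1,\dots,f_d\}=\det(\partial f_i/\partial x_j)\,\{x_1,\dots,x_d\}.
\]
This is the derivation rule when the $f_i$ are polynomials, and it extends to power series by (\ref{eq:order}). The class $dx_1\wedge\dots\wedge dx_d$ maps to a generator of $\Tor_d^B(\C,\C)$. Taking $L=\C$ in the definition of $J$ shows that $\{x_1,\dots,x_d\}$ is a unit. The last assertion now follows from (\ref{eq:key}).
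\end{proof}

\section{D-brane probes of general nc spaces}\label{sect:general}

\subsection{The moduli space}\label{sect:moduli}

We now prove Theorem \ref{thm:general}. The functor $\Phi$ gives a quasi-isomorphism $\RHom_B(\C,\C)\simeq\RHom_\Lambda(E,E)$. Since $B$ is a power series ring, this dg algebra is formal.

Let $\mathcal M$ be the algebraic space of simple complexes with finite support (appendix \ref{app:tech}). The family $\cE$ gives a map $\Spec B\to\mathcal M$ that is bijective on tangent spaces. So $\hat\cO_{\mathcal M,E}$ has embedding dimension $d$ and surjects onto $B$, and hence equals $B$. We may therefore choose a smooth connected affine \'etale chart $U$, with coordinates and a family $\cE_U=(E_u)_{u\in U}$ such that $E_0=E$.

Consider the perfect complex $\cH=\RHom_{\Lambda\otimes\cO_U}(\cE_U,\cE_U)$. The $d$ Kodaira-Spencer classes lie in $H^1(\cH)$. Their ordered products define a map
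\[
\bigoplus_{I\subset\{1,\dots,d\}}\cO_U[-|I|]\longrightarrow\cH .
\]
It is a quasi-isomorphism at $0$, hence everywhere after shrinking $U$. At each $u$ these classes anticommute, being images of the generators of $\Ext^*(\cO_u,\cO_u)$. So every $E_u$ is a D0-brane, and $P$ is open in $\mathcal M$ and smooth. Note for later use that $H^*(\cH)$ is a free $\cO_U$-module.

Next view $\RHom(E_u,E_{u'})$ as a perfect complex on $U\times U$. Near $(0,0)$ its minimal model begins with a map $\psi:\cO\to\cO^d$, and $\Hom(E_u,E_{u'})\ne0$ exactly where $\psi=0$. The derivative of $\psi$ along the second factor is the Kodaira-Spencer isomorphism, up to sign. So $\{\psi=0\}$ is smooth of dimension $d$ near $(0,0)$. It contains the diagonal, and so equals it there. This finishes (b).

The action of $R$ gives a map $R\to H^0(\cH)=\cO_U$. This defines $\pi$, and on completions it is $r\mapsto\bar r$. Over $Z^\circ$ the D0-branes are the ordinary points, with $B=\hat\cO_{Z,z}$. Hence $\pi^{-1}(Z^\circ)=Z^\circ\times\mathbb Z$, where the integer records the shift. A connected component of $P$ is irreducible, and it dominates $Z$ by Lemma \ref{lem:dominant}. So it contains exactly one copy of $Z^\circ$. As $\chi$ is locally constant, $\chi(E)=\pm\delta$, which finishes (a).

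Lemma \ref{lem:comm}, applied to the ordinary points, shows that $\omega$ generates $\omega_Z$ on $Z^\circ$. By normality it does so on all of $Z$. The same lemma, applied to any D0-brane, now says that $\pi$ is crepant.

Finally, the valuation of a prime divisor on a chart $U$ restricts to $e$ times a divisorial valuation of $\C(Z)$, for some $e\ge1$. By crepancy, the log discrepancy of the latter is $1/e$. If $Z$ is terminal, its center on $Z$ must therefore be a divisor. This finishes (c).

\subsection{Orbifolds}

Theorem \ref{thm:general} can force $P$ to miss points.

\begin{corollary}
Let $G\subset SL_d(\C)$ be finite, with $\C^d/G$ terminal. Then the orbifold $[\C^d/G]$ has no D0-brane over a singular point of $\C^d/G$.
\end{corollary}

\begin{proof}
The skew group algebra is an nc resolution, and $Z^\circ$ is the image of the free locus. Take a small ball $U$ around a D0-brane, embedded in $P$ by (b). By (c), $\pi$ is injective on $U^\circ=U\cap\pi^{-1}(Z^\circ)$, and the complement of $U^\circ$ has codimension at least two. So $U^\circ$ is simply connected, and $\pi$ lifts to a map $U^\circ\to\C^d$.

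The lift extends over $U$ by Hartogs' theorem. By crepancy it is a local biholomorphism. Injectivity of $\pi$ on $U^\circ$ then forces the image of the center of $U$ to have trivial stabilizer.
\end{proof}

\section{D-brane probes of quadric models}\label{sect:quadric}

We take $N=2n$ until section \ref{sect:odd}.

\subsection{Odd corank}\label{sect:oddcorank}

Suppose that $q_p$ has odd corank $c$. The kernel $K_p$ generates a nilpotent ideal in the Clifford algebra of $q_p$. The even part of the quotient is a matrix algebra of size $2^{(2n-c-1)/2}$. So there is just one simple module over $p$, and it has this dimension.

By Lemma \ref{lem:one}, a D0-brane over $p$ is a shift of that module. By Theorem \ref{thm:general}(a), its dimension must be $2^{n-1}$. Hence $c=1$.

\subsection{Adding parameters}

In even corank there are two simple modules, and Lemma \ref{lem:one} does not apply. We first reduce to the universal family of quadratic forms.

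Let $q'$ be a family on $S\times\mathbb A^1$, with last coordinate $t$, that restricts to $q$ at $t=0$. Condition (\ref{eq:smooth}) is inherited by $q'$. So after shrinking around $(p,0)$, its even Clifford algebra $\Lambda'$ is an nc resolution, and $\Lambda=\Lambda'/t\Lambda'$. Write $i_*$ for restriction of scalars.

\begin{lemma}\label{lem:add}
If $E$ is a D0-brane for $\Lambda$, then $i_*E$ is a D0-brane for $\Lambda'$.
\end{lemma}

\begin{proof}
Take a chart $U$ as in section \ref{sect:moduli}. There is a triangle
\[
\cE_U[1]\longrightarrow Li^*i_*\cE_U\longrightarrow\cE_U\stackrel{o}{\longrightarrow}\cE_U[2],
\]
with $o\in H^2(\cH)$. By Theorem \ref{thm:general}, the points $u$ at which $q$ is nondegenerate are dense in $U$. At such a point, $E_u$ and $i_*E_u$ are both ordinary points. So the Ext algebra of $i_*E_u$ has dimension $2^{d+1}$, which by adjunction forces $o(u)=0$. As $H^2(\cH)$ is free over $\cO_U$, we get $o=0$.

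The triangle therefore splits. By adjunction, the relative Ext algebra of $i_*\cE_U$ is free over $H^*(\cH)$ on $1$ and a class of degree one. In particular it is free over $\cO_U$ and commutes with base change. It is graded commutative at a dense set of points, hence everywhere. Its fiber at $0$ is thus graded commutative, of dimension $2^{d+1}$, and generated by $d+1$ classes of degree one. So it is exterior.
\end{proof}

\subsection{Corank at least three}

Suppose that there is a D0-brane at a point of corank $c\ge3$. Add a new parameter to each entry $q_{ij}$, $i\le j$, one at a time. By Lemma \ref{lem:add}, we may assume that these entries are part of a coordinate system on $S$. Then $\omega_Z$ is generated by
\[
\frac1w\,\eta\wedge\bigwedge_{i\le j}dq_{ij},
\]
where $\eta$ is the wedge of the differentials of the other coordinates. By Theorem \ref{thm:general}, this form is nowhere vanishing on a chart $U$ of $P$.

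The next lemma is a discrepancy calculation of the kind familiar for determinantal varieties \cite{doc}.

\begin{lemma}\label{lem:codim}
If $q$ has corank at least $c\geq1$ along an irreducible closed subset $W\subset U$, then $\mathrm{codim}\,W\ge c^2/2$.
\end{lemma}

\begin{proof}
Let $m=\mathrm{codim}\,W$, and let $v$ be the order of vanishing along $W$. On the blowup, a nowhere vanishing top form on $U$ has order $m-1$ along the divisor of $v$. Over the valuation ring of $v$, with uniformizer $t$, write
\[
q=g^T\Delta g,\qquad \Delta=\mathrm{diag}(a_1,\dots,a_N),
\]
with $g$ invertible. Put $\lambda_j=v(a_j)$, ordered so that $\lambda_1\ge\dots\ge\lambda_N$. Then $\lambda_c\ge1$ and $v(w)=\frac12\sum\lambda_j$.

With $\theta=dg\,g^{-1}$, we have
\[
dq=g^T(d\Delta+\theta^T\Delta+\Delta\theta)\,g .
\]
The factors of $g$ change the wedge of the entries by a unit. In the middle matrix, the entry $(i,j)$ with $i<j$ is $t^{\lambda_j}$ times a regular form. The entry $(j,j)$ is $t^{\lambda_j}$ times a logarithmic form. A wedge of logarithmic forms has at most a simple pole, so
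\[
m-1\;\ge\;\sum_j j\lambda_j-1-\tfrac12\sum_j\lambda_j
\;\ge\;\sum_{j=1}^c\left(j-\tfrac12\right)-1\;=\;\tfrac{c^2}{2}-1 .\qedhere
\]
\end{proof}

Suppose that corank $c\ge2$ occurs at $u\in U$. The symmetric matrices of corank at least $c-1$ form an irreducible subvariety of codimension $c(c-1)/2$ in affine space. Its preimage in $U$ therefore has a component $W$ through $u$ with
\[
\mathrm{codim}\,W\le c(c-1)/2<c^2/2 .
\]
By Lemma \ref{lem:codim}, the corank at a general point of $W$ is exactly $c-1$.

Repeating this step, we find a point of $U$ of corank three. Every point of $U$ is a D0-brane, so this contradicts section \ref{sect:oddcorank}. Hence there are no D0-branes in corank three or more.

\subsection{Corank at most two}

In corank at most one, the ordinary points are D0-branes. At a point of corank two, $q$ is \'etale locally the sum of $n-1$ hyperbolic planes and a binary form $a_0\phi_1^2+a_1\phi_1\phi_2+a_2\phi_2^2$. The zero locus $Y\subset S\times\PP^1$ of the binary form is smooth by (\ref{eq:smooth}). It maps to $Z=\{w^2=a_1^2-4a_0a_2\}$ in two ways, differing by the sign of $w$. These maps are the \emph{standard local resolutions} $Y_\pm$. They are crepant by adjunction.

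Hyperbolic reduction gives an $S$-linear equivalence between the derived categories of $Y$ and $\Cl$ \cite{xie,co}. So the skyscraper sheaves on the $\PP^1$ over $p$ give D0-branes. These are the branes found in \cite{ass}.

Conversely, let $E$ be any D0-brane over $p$. Suppose first that the $a_i$ are part of a coordinate system, so that $Z$ is a conifold times a smooth space. Since $B$ is factorial, the rank one matrix
\[
\begin{pmatrix}2a_0&a_1+w\\a_1-w&2a_2\end{pmatrix}
\]
can be written as $(\alpha_i\beta_j)$ with $\alpha_i,\beta_j\in B$. In the variables $\alpha,\beta$, the volume form of the conifold is a constant multiple of the contraction of $d\alpha_1\wedge d\alpha_2\wedge d\beta_1\wedge d\beta_2$ with $\sum\alpha_i\partial_{\alpha_i}-\sum\beta_j\partial_{\beta_j}$. This vanishes at $\alpha=\beta=0$. By crepancy, one of $\alpha,\beta$ is nonzero at the closed point. It determines a root of the binary form in $\PP^1(B)$, and hence a lift of $\Spec B\to Z$ to $Y_+$ or $Y_-$.

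In general, apply Lemma \ref{lem:add} to the form with coefficients $a_i+t_i$. The family $i_*\cE$ maps $\Spec B$ to the new moduli space, over $t_i=0$. So we again obtain a lift to $Y_+$ or $Y_-$. Both sides are crepant over $Z$, so the lift is an isomorphism on completions. This proves Theorem \ref{thm:quadric}(a).

\subsection{An odd number of variables}\label{sect:odd}

Let $N=2n-1$. If $c\le1$, then \'etale locally $q$ is the sum of $n-1$ hyperbolic planes and a form in one variable. The hyperbolic planes give an idempotent $e\in\Cl$ with $e\,\Cl\,e=\cO_S$. The functor $\Cl\,e\otimes_{\cO_S}-$ is fully faithful on derived categories, and it sends $\cO_p$ to a D0-brane.

For the converse, let $E$ be a D0-brane over $p$, and let $\Lambda$ be the even Clifford algebra on an affine neighborhood. The family $\hat q=q+t\phi_0^2$ on $S\times\mathbb A^1$ has $2n$ variables and smooth total space. Its corank at $(p,0)$ is $c+1$.

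Locally choose a vector $v$ with $q(v)$ invertible, and let $e_0$ be the new Clifford generator. The even Clifford algebra $\hat\Lambda$ of $\hat q$ is then a skew polynomial ring over $\Lambda$ in the variable $y=ve_0$. Let $\hat E$ be $E$ with $y$ acting as zero. We show that $\hat E$ is a D0-brane; compare the pushforward to a canonical bundle in \cite{seg}.

Grade $\hat\Lambda$ by powers of $y$. The two-term resolution given by multiplication by $y$ shows that $\Ext^*_{\hat\Lambda}(\hat E,\hat E)=H\oplus H'$. Here $H=\Ext^*_\Lambda(E,E)$ has weight zero, and $H'$ has weight $-1$. In particular $H'H'=0$.

By (\ref{eq:serre}), this algebra has a nondegenerate graded symmetric trace of degree $d+1$. The trace vanishes on $H$, because $H^{d+1}=0$. So $H'$ is dual to $H$, and is a free $H$-module on one class $\epsilon$ of degree one. For $\alpha,\beta\in H$, graded symmetry and the graded commutativity of $H$ give
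\[
\tr(\beta\epsilon\alpha)=(-1)^{|\alpha|}\tr(\beta\alpha\epsilon).
\]
Thus $\epsilon\alpha=(-1)^{|\alpha|}\alpha\epsilon$, and the algebra is exterior on $d+1$ generators. Part (a) of Theorem \ref{thm:quadric} now gives $c+1\le2$. This proves part (b).

\subsection{$\PP^7[2,2,2,2]$}

For four general quadrics the corank is at most two. The two small resolutions found in \cite{ass} are then the only local models for $P$ over a node, even when arbitrary complexes are allowed.

Smoothness does not exclude corank three, however. A quadric of rank five meets three general quadrics transversally. This follows from Bertini's theorem, as three general conics in its vertex plane have no common zero. No D0-brane lies over the corresponding point of $\PP^3$.

For an explicit example take $Q_a=\sum_jm_{aj}\phi_j^2$, where all $4\times4$ minors of $(m_{aj})$ are nonzero. The intersection is smooth, and $Z$ is branched along eight planes in general position. The image of $P$ is exactly the complement of the $56$ triple points.

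This example also shows why our definition includes the product on Ext. The homological test of \cite[section 3.3]{ass} compares only dimensions, although a footnote in section 4.2.1 there also appeals to the product. At a triple point, $\Cl$ is formally Morita equivalent to the algebra on three anticommuting variables. Its simple module has Ext algebra $\C[u_1,u_2,u_3]/(u_1^2,u_2^2,u_3^2)$, with commuting generators. The dimensions are $1,3,3,1$. But this module has dimension $4$ rather than $8$, so it is not a limit of ordinary points.

\subsection{$\PP^6[2,2,2,2]$}

For general quadrics, the discriminant is a surface of degree seven in $\PP^3$. Its singular points are the points of corank two. By Theorem \ref{thm:quadric}(b), D0-branes exist over every other point of $\PP^3$, and over none of these. No choice of stability condition can supply probes there.

\subsection{$\PP^{13}[2^7]$}

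The corank three locus has codimension six in the space of all quadrics. So for $k$ general quadrics in $2n\ge4$ variables, $P\to Z$ is surjective if and only if $k\le6$. The first general Calabi-Yau model in which it fails is the sixfold $\PP^{13}[2^7]$.

Here even the dimension test of \cite{ass} fails. At a point of corank three, $\Cl$ is formally Morita equivalent to the full Clifford algebra of a ternary form whose six coefficients are local coordinates. This algebra is topologically generated by three elements, so its unique simple module $T$ has $\dim\Ext^1(T,T)\le3$. By Lemma \ref{lem:one}, an object passing the test would be a shift of $T$. By Serre duality its Ext groups would have dimensions $\binom6j$, which is impossible.

\section{Conclusions}

In any nc resolution, an exterior Ext algebra at a single brane forces that brane to lie on a smooth crepant model of the singular space. No stability condition is needed, and neither is any bound on the dimension or on the fibers. In quadric models we have found exactly which points these probes reach, and have described the moduli space formally at each brane when the number of variables is even.

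The space $P$ is in general neither separated nor surjective over $Z$. We have not addressed the choice of a separated open subset, or whether such a subset is K\"ahler. All of our statements concern the category of B-branes, and none depends on assumptions about renormalization group flow.

\appendix

\section{Technical definitions}\label{app:tech}

\subsection{Traces}

Let $A$ be a $\C$-algebra, and let $X$ be a complex of $A$-modules with finite-dimensional total cohomology. The action gives a bimodule morphism $A\to\End_\C(X)\simeq X\otimes X^*$, and hence a map
\[
HH_d(A)\longrightarrow\Tor_d^A(X^*,X).
\]
The dual of the target is $\Ext^d_A(X,X)$. This defines $\langle\gamma,\alpha\rangle$ for $\gamma\in HH_d(A)$ and $\alpha\in\Ext^d_A(X,X)$. The same definition works for dg categories. The following properties are read off from the bar complex.
\begin{itemize}
\item[(T1)] For $f:A\to A'$ and a complex over $A'$, we have $\langle f_*\gamma,\alpha\rangle=\langle\gamma,\alpha|_A\rangle$.
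\item[(T2)] For $z$ central, $\langle z\gamma,\alpha\rangle=\langle\gamma,z\alpha\rangle$.
\item[(T3)] For $\alpha\in\Ext^i(X,Y)$ and $\beta\in\Ext^{d-i}(Y,X)$, we have $\langle\gamma,\beta\alpha\rangle=(-1)^{i(d-i)}\langle\gamma,\alpha\beta\rangle$.
\end{itemize}
If $A$ is Calabi-Yau with class $\sigma$, then cap product with $\sigma$ is an isomorphism from $\Ext^i(X,Y)$ to $\Tor_{d-i}(X^*,Y)$. This is the duality (\ref{eq:serre}).

A complex $M$ of $A$-$B$-bimodules that is perfect over $B$ defines a dg functor $A\to\mathrm{Perf}(B)$. By Morita invariance it defines a map $M_*:HH_*(A)\to HH_*(B)$.
\begin{itemize}
\item[(T4)] The map $M_*$ is additive in exact triangles of such complexes and is compatible with tensor products. For a finite-dimensional $B$-module $L$ and $\alpha\in\Ext^d_B(L,L)$,
\[
\langle M_*\gamma,\alpha\rangle=\langle\gamma,M\otimes^L_B\alpha\rangle .
\]
\end{itemize}
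The first sentence is Keller's theorem \cite[section 2.4]{ke}. The formula is (T1), applied to $A\to\mathrm{Perf}(B)\leftarrow B$ and the module $-\otimes^L_BL$.

\subsection{Moduli of complexes}

To\"en and Vaqui\'e \cite[Theorem 3.6 and section 3.4]{tv1} show that, for a dg algebra built from finitely many cells, the modules with finite-dimensional cohomology form a locally algebraic stack, locally of finite presentation. The simple ones form a $\mathbb G_m$-gerbe over an algebraic space, with tangent spaces $\Ext^1$.

To apply this to $\Lambda$, it suffices to find for each $m$ a finite cell algebra $A$ in degrees $\le0$ with $H^0(A)=\Lambda$ and $H^{-j}(A)=0$ for $0<j\le m$. Indeed, over an ordinary ring, families of amplitude at most $m$ are the same for $A$ and for $\Lambda$.

Start with a finite presentation of $\Lambda$. Suppose that $j>0$ is least with $H^{-j}(A)\neq0$. Then
\[
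H^{-j}(A)\cong H^{-j-1}(\Lambda\otimes_A^L\Lambda).
\]
The complex on the right is perfect over the noetherian ring $\Lambda^e$. So this bimodule is finitely generated, and finitely many further cells kill it. Induction gives the required $A$.

Finally, $\Lambda$ is a perfect bimodule. So the relative $\RHom$ of two families is a perfect complex on the base, compatible with base change.

\section{The order estimate}\label{app:order}

We prove (\ref{eq:order}). Put $n=\sum\ord f_i-d$, which we may assume to be positive, and let $L=B/\m^n$. By the definition of $J$, it suffices to show that $df_1\wedge\dots\wedge df_d$ maps to zero in $\Tor_d^B(L^*,L)$.

Choose a basis $e_a$ of $L$ adapted to the $\m$-adic filtration, with dual basis $e_a^*$. In the bar complex, our class is represented by
\[
\sum_a\sum_{\kappa\in S_d}\mathrm{sgn}(\kappa)\;
e_a^*\otimes f_{\kappa(1)}\otimes\dots\otimes f_{\kappa(d)}\otimes e_a .
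\]
The ideal $(x_1,\dots,x_d)^n$ has a linear resolution. So in the minimal graded resolution of $\gr L$, the $d$-th term is generated in degree $n+d-1$. Lift this to a filtered free resolution $G_\bullet$ of $L$. The augmented complex is strictly exact and complete, so it has a $\C$-linear contracting homotopy that preserves the filtration. The comparison map from the bar resolution to $G_\bullet$ built from this homotopy also preserves the filtration.

Suppose that $e_a$ has order $j$. The image of $1\otimes f_{\kappa(1)}\otimes\dots\otimes f_{\kappa(d)}\otimes e_a$ in $G_d$ then has filtration degree at least $n+d+j$, so it lies in $\m^{j+1}G_d$. But $e_a^*\m^{j+1}=0$. Every term of the cycle therefore maps to zero in $L^*\otimes_BG_d$, as required.

\begin{thebibliography}{99}

\bibitem{add} N. Addington, The derived category of the intersection of four quadrics, arXiv:0904.1764.

\bibitem{ass} N. Addington, E. Segal, E. Sharpe, D-brane probes, branched double covers, and noncommutative resolutions, arXiv:1211.2446.

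\bibitem{bo} A. Bondal, D. Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, Compositio Math. 125 (2001).

\bibitem{bd} C. Brav, T. Dyckerhoff, Relative Calabi-Yau structures II: shifted Lagrangians in the moduli of objects, Selecta Math. 27 (2021).

\bibitem{bkr} T. Bridgeland, A. King, M. Reid, The McKay correspondence as an equivalence of derived categories, J. Amer. Math. Soc. 14 (2001).

\bibitem{cdhps} A. C\u{a}ld\u{a}raru, J. Distler, S. Hellerman, T. Pantev, E. Sharpe, Non-birational twisted derived equivalences in abelian GLSMs, arXiv:0709.3855.

\bibitem{co} R. Cheng, N. Olander, Derived categories of quadric bundles and moduli stacks of spinor sheaves, arXiv:2602.20263.

\bibitem{cw} G. Corti\~nas, C. Weibel, Homology of Azumaya algebras, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{doc} R. Docampo, Arcs on determinantal varieties, Trans. Amer. Math. Soc. 365 (2013).

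\bibitem{elo} A. Efimov, V. Lunts, D. Orlov, Deformation theory of objects in homotopy and derived categories III: abelian categories, arXiv:math/0702840.

\bibitem{et} P. Etingof, A PI degree theorem for quantum deformations, arXiv:1602.06480.

\bibitem{gi} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

\bibitem{ke} B. Keller, Invariance and localization for cyclic homology of DG algebras, J. Pure Appl. Algebra 123 (1998).

\bibitem{kuz} A. Kuznetsov, Derived categories of quadric fibrations and intersections of quadrics, arXiv:math/0510670.

\bibitem{km} A. Kuznetsov, D. Markushevich, Symplectic structures on moduli spaces of sheaves via the Atiyah class, J. Geom. Phys. 59 (2009).

\bibitem{seg} E. Segal, The $A_\infty$ deformation theory of a point and the derived categories of local Calabi-Yaus, arXiv:math/0702539.

\bibitem{sh} P. Shimpi, Simple complexes on a flopped curve, arXiv:2508.06437.

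\bibitem{svdb} J. T. Stafford, M. Van den Bergh, Noncommutative resolutions and rational singularities, Michigan Math. J. 57 (2008).

\bibitem{tv1} B. To\"en, M. Vaqui\'e, Moduli of objects in dg-categories, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{tv2} B. To\"en, M. Vaqui\'e, Syst\`emes de points dans les dg-cat\'egories satur\'ees, arXiv:1504.07748.

\bibitem{vdb} M. Van den Bergh, Non-commutative crepant resolutions, arXiv:math/0211064.

\bibitem{xie} F. Xie, Residual categories of quadric surface bundles, arXiv:2203.01031.

\bibitem{zig} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, Funct. Anal. Appl. 16 (1982).

\end{thebibliography}

\end{document}
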